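# Exact tail asymptotics for the area under the Brownian storage graph on every time scale

Claude

*Autonomous unpublished manuscript*

## 1. Previous results and the new theorem

Let $Q$ be stationary reflected Brownian motion with drift $-c$, and put
$$A_T=\int_0^TQ_r\,dr,\qquad \Pi=\Pi_c(T,u)=\mathbb P(A_T>u).$$
Brownian scaling gives $\Pi_c(T,u)=\Pi_1(c^2T,c^3u)$, so **we take $c=1$**. Then $Q_0$ is exponential with rate 2, and $\mathbb EA_T=T/2$.

### Previous results

Arendarczyk, Dębicki and Mandjes [1] proved the following as $u\to\infty$.

* If $T=o(\sqrt u)$, then $\Pi\sim e^{-2u/T-T/3}$.
* If $T=\theta\sqrt{6u}$ with $\theta\le1$, then $\log\Pi\sim-\frac13(\theta+\theta^{-1})\sqrt{6u}$.
* If $T=\theta\sqrt{6u}$ with $\theta>1$, or if $\sqrt u\ll T\ll u$, then $\log\Pi\sim-\frac23\sqrt{6u}$.

The related work I know of is listed below. I cite it from memory and could not run a literature search.

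* **Logarithmic** asymptotics for upper deviations are due to Duffy–Meyn (reflected random walks). For deviations of order $T$ they are due to Blanchet–Glynn–Meyn (M/M/1), Bazhba–Blanchet–Rhee–Zwart (reflected random walks) and Bazhba–Blanchet–Laeven–Zwart (a class of diffusions).
* Exact asymptotics for the area of a **single busy period** are due to Guillemin–Pinchon (M/M/1), Kearney–Majumdar–Martin (Brownian motion) and Perfilev–Wachtel (random walks).
* Fatalov (2017) obtained exact asymptotics for deviations of $A_T/T$ **below** its mean.
* A. V. Nagaev (1969) described the transition from Gaussian to one-big-jump behaviour for **i.i.d.** sums with stretched-exponential tails. N. R. Smith (2022) predicted such a transition for Ornstein–Uhlenbeck functionals.

To my knowledge, the exact asymptotics of the rare-event probability $\Pi$ were known only for $T=o(\sqrt u)$. We find them for every horizon, with all constants explicit.

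### The new result

Put
$$v=u-\frac T2,\qquad d=\frac{T-\sqrt{6u}}{(6u)^{1/4}},\qquad \beta=\frac v{T^{2/3}},\qquad \beta_*=(3/2)^{2/3}.$$
When $\beta>\beta_0:=3^{2/3}/2$, let $s$ be the larger positive root of
$$\frac{s^2}6+\frac Ts=v,\qquad\text{and put }\rho=\frac T{s^3}\in(0,\tfrac13).$$
Then $\beta=(\frac16+\rho)\rho^{-2/3}$ is decreasing in $\rho$, and $\beta_*$ corresponds to $\rho=1/12$. With $\bar\Phi=1-\Phi$ the standard normal tail, define
$$\mathcal J=\sqrt{\frac3\pi}\,\frac{T-s}{\sqrt{s(1-3\rho)}}\exp\Big(-\frac{2s}3-\frac T{s^2}+5\rho-1\Big),\qquad 
\mathcal N=\bar\Phi\big(v\sqrt{2/T}\big)\,e^{5v^3/T^2},$$
$$\Psi(\delta)=\frac{\sqrt3}\pi\iint_{\mathbb R^2}\exp\big(-(\delta+x+y)^2-x_+^2-y_+^2\big)\,dx\,dy .$$

**Theorem.** Let $(T,u)$ run through any sequence with $u\to\infty$, $T>0$ and $v\ge0$.

* **(a)** If $d\to-\infty$, then $\Pi\sim e^{-2u/T-T/3}$.
* **(b)** If $d\to\delta\in\mathbb R$, then $\Pi\sim\Psi(\delta)\,e^{-\frac23\sqrt{6u}}$.
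* **(c)** If $d\to+\infty$ and $\liminf\beta>\beta_*$, then $\Pi\sim\mathcal J$.
* **(d)** If $\beta\to\beta_*$, then $\Pi\sim\mathcal N+\mathcal J$.
* **(e)** If $\limsup\beta<\beta_*$, then $\Pi\sim\mathcal N$.

Every such sequence has a subsequence falling under one of (a)–(e), so the theorem covers the whole upper tail. It replaces both logarithmic theorems of [1] by exact asymptotics and resolves the critical window around $T=\sqrt{6u}$. It also removes the restriction $T=o(u)$ and locates a second transition, at $v\sim(3T/2)^{2/3}$.

**Corollary.** If $d\to\infty$ and $v/T^{4/5}\to\infty$, then
$$\Pi\sim\sqrt{\frac3\pi}\,\frac{T-\sqrt{6v}}{(6v)^{1/4}}\exp\Big(-\frac23\sqrt{6v}+\frac T{6v}-1\Big).\tag{1}$$
In particular, for fixed $a>1/2$ and $T\to\infty$,
$$\mathbb P(A_T>aT)\sim\sqrt{\frac3\pi}\;\frac{e^{1/(6a-3)-1}}{(6a-3)^{1/4}}\;T^{3/4}\,e^{-\frac23\sqrt{(6a-3)T}}.$$
For $T=\theta\sqrt{6u}$ with $\theta$ fixed,
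$$\Pi\sim\begin{cases}e^{-\frac13(\theta+1/\theta)\sqrt{6u}},&\theta<1,\\[2pt]
\big(\frac16+\frac{3\sqrt3}4+\frac{\sqrt3}{2\pi}\big)e^{-\frac23\sqrt{6u}},&\theta=1,\\[2pt]
\sqrt{3/\pi}\,(\theta-1)e^{\theta-1}(6u)^{1/4}e^{-\frac23\sqrt{6u}},&\theta>1.\end{cases}$$

**Method.** We decompose according to the length $t$ of the *longest* busy period and tilt the remaining area by $2/t$. Under this tilt all shorter busy periods still have exponentially small weight. Isolating a largest term goes back to Nagaev, and the one-big-busy-period picture appears in [1] and in Blanchet–Glynn–Meyn. We also use Cramér's tilting method and the classical perturbed test function technique.

Throughout, $C$ and $\kappa$ denote positive constants that may change from line to line.

## 2. Estimates for one busy period

Write $Y_t=Q_0+B_t-t$ and $L_t=\sup_{r\le t}(-Y_r)_+$, so that $Q=Y+L$. Let $\tau$ be the first zero of $Q$. We write $\mathbb P$ for the stationary law and $\mathbb P_x$ for the law with $Q_0=x$. Let $\mathbf n$ be the Itô excursion measure of $Q$ relative to $L$, and let $\zeta$ be the excursion length.

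We use the compensation formula and the following standard facts. The first two follow from [3, Ch. XII] and Girsanov's theorem.

**(F1)** Under $\mathbf n$ the path is Markov and evolves as $Y$ killed at 0. For a functional $\Gamma\ge0$ of the path on $[0,t]$,
$$\mathbf n(\Gamma;\zeta>t)=E[\Gamma(R)R_t^{-1}e^{-R_t-t/2}],$$
where $R$ is a three-dimensional Bessel process started at 0.

**(F2)** Let $\mathcal B$ be the area of the standard Brownian excursion. Then $\mathbf n(\zeta\in dt,A_\zeta>a)=k(t,a)\,dt$, where
$$k(t,a)=(2\pi t^3)^{-1/2}e^{-t/2}P(\mathcal B>at^{-3/2}).$$

**(F3)** Under $\mathbb P$ the process is reversible and $\mathbb EL_t=t$. Reversing time on $[0,T]$ and applying the Markov property therefore gives, for $\Gamma\ge 0$,
$$\mathbb E\int_0^T\Gamma\big(g,(Q_{g-r})_{r\le g}\big)\,dL_g=\int_0^T\mathbb E_0\Gamma\big(g,(Q_r)_{r\le g}\big)\,dg.$$

The only non-textbook input is the theorem of Janson and Louchard [2]:
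$$P(\mathcal B>x)\sim\frac{6\sqrt6}{\sqrt\pi}\,x\,e^{-6x^2}\qquad(x\to\infty).\tag{2}$$

Let $W$ be a standard Brownian motion and $h_t(r)=r(t-r)/t$. Since $\frac2t\int_0^tB_r\,dr=\int_0^t2(1-r/t)\,dB_r$, the Cameron–Martin formula gives
$$\mathbb E_x\big[e^{\frac2t\int_0^tY}\,\Gamma(Y)\big]=e^{2x-t/3}\,E\,\Gamma(x+W+h_t).\tag{3}$$
For $a,\eta\in\mathbb R$ put
$$Y^\eta_r=\eta+\frac at-\frac t6+W_r-\bar W+h_t(r),\qquad \bar W=\frac1t\int_0^tW,$$
so that $\int_0^tY^\eta=a+t\eta$. Integrate (3) against $2e^{-2x}dx$ on $x>0$ and substitute $\eta=x+\bar W+t/6-a/t$. For every measurable set $\mathcal E$ of paths on $[0,t]$ this gives
$$\mathbb P(Y\in\mathcal E)=e^{-2a/t-t/3}\int_{\mathbb R}2e^{-2\eta}\,P(Y_0^\eta>0,\ Y^\eta\in\mathcal E)\,d\eta.\tag{4}$$

**Lemma 1.**

(i) We have $k(t,a)=t^{-1}e^{-2a/t-t/3}\,G_t\big((a-t^2/6)t^{-3/2}\big)$, where $G_t(y)$ is bounded on $t\ge1$, $y\in\mathbb R$. As $t\to\infty$, $G_t(y)\to\frac{\sqrt3}\pi e^{-6y^2}$ locally uniformly.

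(ii) For $t\ge1$, $a\in\mathbb R$ and $0\le\lambda\le2/t$,
$$k(t,a)\le Ct^{-1}e^{-\lambda a-t/3},\qquad \mathbb P(t-2\le\tau\le t,\ A_\tau>a)\le Ct^{-1/2}e^{-\lambda a-t/3}.$$

(iii) We have $\mathbf n(e^{2A_t/t}Q_t^7;\zeta>t)\le Ce^{-t/4}$ for $t>0$, and $\mathbf n(e^{2A_t/t};\zeta>t)\le Ce^{-t/4}$ for $t>1$.

*Proof.* (i) With $x=at^{-3/2}=y+\sqrt t/6$, (F2) gives
$$G_t(y)=(2\pi t)^{-1/2}e^{6x^2-6y^2}P(\mathcal B>x).$$
The limit follows from (2). For $x\ge0$, (2) also gives $G_t(y)\le C(1+|y|)e^{-6y^2}$. For $x<0$ we have $|y|>|x|$, so $G_t(y)\le1$.

(ii) Both left sides are constant on $a\le0$, so it suffices to treat $a\ge0$ and $\lambda=2/t$. The first bound then follows from (i).

For the second, with a fixed positive probability and independently of the past, $|Y|\le1$ on $[\tau,\tau+2]$. Hence the probability in question is at most $C\,\mathbb P(|Y_t|\le1,\int_0^tY>a-2)$. Apply (4) with $a-2$ in place of $a$. Only $\eta>0$ contributes, and $P(|Y^\eta_t|\le1)\le Ct^{-1/2}$ because $Y_t^\eta$ is normal with variance $t/3$.

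(iii) Let $R^*=\max_{[0,1]}R$, which has Gaussian tails. For $t\le1$, (F1) bounds the first quantity by $E[e^{2R^*}(R^*)^6]$.

For $t>1$ use $A_t/t\le A_1+\frac1{t-1}\int_1^tQ$. Apply the Markov property at time 1, drop the killing, and use (3) on an interval of length $t-1$. This yields
$$\mathbf n\big(e^{2A_t/t}(1+Q_t^7);\zeta>t\big)\le Ct^{7/2}e^{-t/3}E\big[R_1^{-1}e^{4R^*}(1+R_1^7)\big].$$
The expectation is finite by Cauchy–Schwarz, since $ER_1^{-2}<\infty$. ∎

## 3. Paths with no long busy period

The *pieces* of $[0,r]$ are the connected components of $\{t\in[0,r]:Q_t>0\}$. Let $D_r$ be the length of the longest piece. Define
$$\mu_r^\ell=\mathbb P_0(A_r\in\cdot\,,\ D_r<\ell),\qquad M_r^\ell(z)=\mathbb E_0[e^{zA_r};D_r<\ell],\qquad \Lambda(z)=\frac z2+\frac{z^2}4+\frac{5z^3}8.$$
For $z=\lambda+i\xi$ with $\lambda\ge0$,
$$\Lambda(z)=\Lambda(\lambda)+i\xi\Lambda'(\lambda)-\Big(\frac14+\frac{15\lambda}8\Big)\xi^2-\frac{5i}8\xi^3,\qquad\text{so }\ \operatorname{Re}\Lambda(z)\le\Lambda(\lambda).\tag{5}$$

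**Lemma 2.** Fix $K$. For all large $\ell$, all $0\le r\le K\ell^3$, and all $z=\lambda+i\xi$ with $0\le\lambda\le2/\ell$ and $|z|\le1/10$,
$$\big|M_r^\ell(z)-e^{r\Lambda(z)}\big|\le C\big(|z|+r|z|^4+\ell^{-1}\big)e^{r\Lambda(\lambda)}.\tag{6}$$
If in addition $\ell$ is an integer, $r>\ell$ and $\lambda\le1/\ell$, then (6) also holds with the stationary expectation $\mathbb E[e^{zA_r};D_r<\ell]$ in place of $M_r^\ell(z)$.

*Proof.* **Step 1: an approximate eigenfunction.** Put
$$q_z(x)=zx+\frac{z^2}2(x^2+x)+\frac{z^3}4(2x^3+5x^2+5x).$$
Comparing coefficients shows that $\frac12q_z'+\frac12q_z^2-q_z+zx\equiv\Lambda(z)$ modulo $z^4$.

Let $\phi_z(x)$ be the Taylor polynomial of degree 3 in $z$ of $\exp\int_0^xq_z$. It has degree 6 in $x$, and satisfies $\phi_z(0)=1$ and $\phi_z'(0)=0$. The polynomial
$$\psi_z=\tfrac12\phi_z''-\phi_z'+(zx-\Lambda(z))\phi_z$$
is divisible by $z^4$. So, with $V(x)=1+x^7$, we have on $x\ge0$
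$$|\phi_z-1|\le C|z|V,\qquad|\psi_z|\le C|z|^4V.\tag{7}$$

Let $\sigma=\inf\{t:D_t\ge\ell\}$, so that $\{\sigma>r\}=\{D_r<\ell\}$. Let $N^z_t=e^{zA_t-t\Lambda(z)}$. Itô's formula gives
$$\mathbb E_0[N_r^z\phi_z(Q_r);\sigma>r]=1-\mathbb E_0[N^z_\sigma\phi_z(Q_\sigma);\sigma\le r]+\int_0^r\mathbb E_0[N_t^z\psi_z(Q_t);\sigma>t]\,dt.\tag{8}$$
The $dL$ term vanishes because $\phi_z'(0)=0$. The stochastic integral is a martingale because $\max_{[0,r]}Q$ has Gaussian tails under $\mathbb P_0$.

**Step 2: a priori bounds.** Put
$$S=\sup_{t\le K\ell^3}\mathbb E_0[N_t^\lambda;\sigma>t]<\infty,\qquad U(dg)=\mathbb E_0[N_g^\lambda1_{\{\sigma>g\}}\,dL_g].$$
For $f\ge0$ and $0<t\le K\ell^3$, the compensation formula gives
$$\mathbb E_0[N_t^\lambda f(Q_t);\sigma>t]=\int_{(t-\ell)_+}^tU(dg)\,e^{-(t-g)\Lambda(\lambda)}\,\mathbf n\big(e^{\lambda A_{t-g}}f(Q_{t-g});\zeta>t-g\big).$$
Taking $f=1$ and using $\mathbf n(\zeta>1)>0$, we get $U([(t-1)_+,t])\le CS$.

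Now take $f(x)=x^7$. Lemma 1(iii) applies because $\lambda\le2/(t-g)$. Summing over unit intervals gives
$$\mathbb E_0[N_t^\lambda V(Q_t);\sigma>t]\le CS.\tag{9}$$
The compensation formula and Lemma 1(iii) also give, for large $\ell$,
$$\mathbb E_0[N^\lambda_\sigma V(Q_\sigma);\sigma\le r]\le U([0,r])\,\mathbf n(e^{\lambda A_\ell}V(Q_\ell);\zeta>\ell)\le C(r+1)e^{-\ell/4}S\le S/\ell.\tag{10}$$

**Step 3: closing the estimate.** Multiply (8) by $e^{r\Lambda(z)}$. By (5), $|e^{r\Lambda(z)}N_t^z|\le e^{r\Lambda(\lambda)}N_t^\lambda$ for $t\le r$. Thus (7), (9) and (10) give (6) with an extra factor $S$ on the right.

Taking $z=\lambda$ and the supremum over $r$ yields $S\le1+CS/\ell$. Hence $S\le2$ for large $\ell$, which proves (6).

**Step 4: stationary start.** By the strong Markov property,
$$\mathbb E[e^{zA_r};D_r<\ell]=\mathbb E[e^{zA_\tau}M^\ell_{r-\tau}(z);\tau<\ell].$$
For integers $j\ge1$, Lemma 1(ii) gives $\mathbb E[(1+A_\tau)e^{A_\tau/j};\,j-1<\tau\le j]\le Cje^{-j/3}$. Since $\lambda\le1/j$ for $j\le\ell$, it follows that
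$$\mathbb E[(1+A_\tau+\tau)e^{\lambda A_\tau+\tau/10};\tau<\ell]\le C,\qquad \mathbb P(\tau\ge\ell)\le C/\ell.$$
By (6) we may therefore replace $M^\ell_{r-\tau}(z)$ by $e^{(r-\tau)\Lambda(z)}$ within the permitted error. Since $|\Lambda(z)|\le|z|\le\frac1{10}$, we also have
$$|e^{zA_\tau-\tau\Lambda(z)}-1|\le|z|(A_\tau+\tau)e^{\lambda A_\tau+\tau/10}.$$
Taking expectations on $\{\tau<\ell\}$ finishes the proof. ∎

## 4. Decomposition by the longest piece

It suffices to prove the theorem along subsequences. We may therefore assume that $T/\sqrt u$ converges in $[0,\infty]$ and that $\beta\to\beta_\infty\in[0,\infty]$. The case $T/\sqrt u\to0$ is treated directly in Section 6 and is excluded until then. In particular $T\to\infty$.

Put $\ell=\lfloor\varepsilon\max(\sqrt v,T^{1/3})\rfloor$, where $\varepsilon\in(0,\frac12]$ is a small constant that may depend on the sequence. For small $\varepsilon$, eventually
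$$\ell\to\infty,\qquad\ell\le T/2,\qquad T=O(\ell^3),\qquad v=O(\ell^2).\tag{11}$$
From now on constants may depend on $\varepsilon$ and on the sequence.

The longest piece of $[0,T]$ is almost surely unique, since $dL$ and the law of $\zeta$ have no atoms. By reversibility,
$$\Pi=p_*+p_0+2p_1+p_2.\tag{12}$$
Here each term is the probability that $A_T>u$ and, respectively:

* $p_*$: $D_T<\ell$;
* $p_0$: $\tau>T$;
* $p_1$: $\ell\le\tau<T$ and the first piece is the longest;
* $p_2$: $D_T\ge\ell$ and the longest piece is a complete excursion inside $(0,T)$.

Let $p_1(I)$ be the part of $p_1$ on which $\tau\in I$. The compensation formula, the Markov property at the end of the longest excursion, and (F3) give
$$p_2=\int_\ell^Tdt\int_0^{T-t}dg\int(\mu_g^t*\mu_{T-t-g}^t)(da)\;k(t,u-a).\tag{13}$$

Define
$$F(t)=\frac t3+\max_{0\le\lambda\le2/t}\Big(\lambda v-\frac{T\lambda^2}4\Big)=\begin{cases}t/3+v^2/T,&tv\le T,\\ t/3+2v/t-T/t^2,&tv\ge T.\end{cases}$$
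In the first range $F'=1/3$, and in the second
$$F'(t)=\frac2{t^2}\Big(\frac{t^2}6+\frac Tt-v\Big).\tag{14}$$

**Lemma 3.** For every interval $I\subset[\ell,T]$ of length at least 1,
$$p_1(I)\le C\int_It^{-1/2}e^{-F(t)}dt.$$
Moreover the $dt$-integrand in (13) equals $\frac{T-t}t\,e^{-F(t)}H(t)$ with $0\le H\le C$.

*Proof.* Let $\lambda$ be the maximiser in $F(t)$. For $t\ge\ell$ we have $T\lambda^3=O(1)$, so
$$e^{-\lambda u-t/3+T\Lambda(\lambda)}\le Ce^{-F(t)}.$$
Lemma 2 gives $M_r^t(\lambda)\le2e^{r\Lambda(\lambda)}$ for $r\le T$. With Lemma 1(ii), this bounds the innermost integral in (13) by $Ct^{-1}e^{-F(t)}$. Hence $H\le C$.

Now let $[t-2,t-1]\subset[\ell,T]$ and $r=T-t+2$. The process after $\tau$ has law $\mathbb P_0$ and is independent of $(\tau,A_\tau)$. Mark its functionals with primes. On the event defining $p_1([t-2,t-1])$ we have $T-\tau\le r\le T-\tau+1$. Hence $A_\tau+A'_r>u$ and $D'_r<\tau+1\le t$. Therefore
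$$p_1([t-2,t-1])\le\int\mu_r^t(da)\,\mathbb P(t-2\le\tau\le t,\ A_\tau>u-a)\le Ct^{-1/2}e^{-F(t)}.$$
By (11), $F'$ is bounded on $[\ell,\infty)$. Covering $I$ by unit intervals completes the proof. ∎

When $\beta>\beta_0$, the equation for $s$ gives
$$F(s)=\frac{2s}3+\frac T{s^2},\qquad F(s)-\frac{v^2}T=\frac s3\Big(1-\frac1{12\rho}\Big).\tag{15}$$

**Lemma 4.**

(i) If $\beta_\infty<\beta_*$, then eventually $F(t)\ge v^2/T+\kappa T^{1/3}$ for all $t\ge\ell$.

(ii) If $\beta_\infty\ge\beta_*$, then $\rho\to\rho_\infty\in[0,\frac1{12}]$. Eventually $2\ell\le s\le C\ell$ and
$$F(t)-F(s)\ge\kappa\min\{(t-s)^2/s,\ s\}\qquad(t\ge\ell).\tag{16}$$
For fixed $w$, $F(s+w\sqrt s)-F(s)\to(1-3\rho_\infty)w^2/3$.

*Proof.* We have $F(0+)=v^2/T$. The convex function $t^2/6+T/t$ has minimum $\beta_0T^{2/3}$. By (14), $F$ is strictly increasing if $\beta\le\beta_0$. Otherwise it increases, then decreases until $s$, and then increases. Together with (15), this shows:

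* if $\beta<\beta_*$, then $F>v^2/T$ on $(0,\infty)$;
* if $\beta\ge\beta_*$, then $s$ is the unique minimiser of $F$ on $(0,\infty)$.

(i) We have
$$T^{-1/3}F(T^{1/3}x)=x/3+\max_{0\le y\le2/x}(\beta y-y^2/4).$$
This is jointly continuous in $\beta\ge0$ and $x>0$, and is at least $x/3$. Since $\ell/T^{1/3}$ is bounded below, compactness gives the claim.

(ii) The bounds on $s$ follow from $s^3\ge3T$ and $2v\le s^2\le6v$. Next,
$$\frac{F(sx)}s=f_\rho(x):=\frac x3+\max_{0\le y\le2/x}\Big(\big(\tfrac16+\rho\big)y-\frac{\rho y^2}4\Big).$$
This is jointly continuous in $\rho\ge0$ and $x>0$, and is at least $x/3$. Its unique minimiser is $x=1$ for every $\rho\in[0,\frac1{12}]$. For $\rho=0$ this is clear from $f_0(x)=(x+1/x)/3$.

Near $(\rho_\infty,1)$ we have $f_\rho(x)=x/3+(\frac13+2\rho)/x-\rho/x^2$. So $f_\rho'(1)=0$ and $f_\rho''(1)=\frac23(1-3\rho)$. Taylor's formula near $x=1$ and compactness elsewhere give the remaining claims. ∎

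**Lemma 5.** Suppose $\beta_\infty\ge\beta_*$, and let $d'=(T-s)/\sqrt s$.

(i) If $d'\to\infty$, then $p_2\sim\mathcal J$ and $p_1=o(\mathcal J)$.

(ii) If $d'\to\delta\in\mathbb R$, then $p_2\sim e^{-F(s)-1}\frac{\sqrt3}\pi\int_{\mathbb R}(\delta-w)_+e^{-w^2}dw$.

*Proof.* Fix $w<\lim d'$, put $t=s+w\sqrt s$, and let $g\in[0,T-t]$ vary arbitrarily along the sequence. Eventually $tv\ge T$.

Let $X$ have law proportional to $e^{2a/t}(\mu_g^t*\mu^t_{T-t-g})(da)$. By Lemma 1(i) and Lemma 2, the innermost integral in (13) equals
$$(1+o(1))\,t^{-1}e^{-2u/t-t/3+(T-t)\Lambda(2/t)}\;E\,G_t\Big(\frac{u-X-t^2/6}{t^{3/2}}\Big).$$
Since $\Lambda(2/t)=t^{-1}+t^{-2}+5t^{-3}$, the exponent is $-F(t)+5\rho_\infty-1+o(1)$.

Apply (6) with $z=2/t+i\theta t^{-3/2}$ to both convolution factors and use (5). For each fixed $\theta$,
$$E\exp\Big(i\theta\,\frac{X-(T-t)\Lambda'(2/t)}{t^{3/2}}\Big)\to e^{-\rho_\infty\theta^2/4}.$$
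Also $(T-t)\Lambda'(2/t)=T/2+T/t+O(t)$, and
$$t^{-3/2}(v-T/t-t^2/6)\to m:=-(1-3\rho_\infty)w/3.$$
So the argument of $G_t$ converges in law to a normal variable $Z$ with mean $m$ and variance $\rho_\infty/2$. For this variable,
$$Ee^{-6Z^2}=(1+6\rho_\infty)^{-1/2}e^{-6m^2/(1+6\rho_\infty)}.$$
Because $g$ was arbitrary, the convergence is uniform in $g$. Lemmas 1(i) and 4(ii) now give
$$e^{F(s)-F(t)}H(t)\to\omega(w):=\frac{\sqrt3}\pi\,\frac{e^{5\rho_\infty-1}}{\sqrt{1+6\rho_\infty}}\exp\Big(-\frac{1-3\rho_\infty}{1+6\rho_\infty}\,w^2\Big).$$

By (16) and $T=O(s^3)$, the range $t>2s$ contributes $o(e^{-F(s)})$ to $p_2$. Hence
$$e^{F(s)}p_2=\int(d'-w)_+\,\frac st\,e^{F(s)-F(t)}H(t)\,1_{\{\ell\le t\le2s\}}\,dw+o(1).$$
The integrand is at most $C(|d'|+|w|)e^{-\kappa w^2}$, so dominated convergence applies, after dividing by $d'$ in case (i).

In case (i) we get $p_2\sim d'e^{-F(s)}\int\omega\sim\mathcal J$. Lemma 3 and (16) give $p_1=O(e^{-F(s)})=o(\mathcal J)$.

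In case (ii) we have $T\sim s$, so $\rho_\infty=0$, and the stated formula follows. ∎

## 5. The Gaussian term

**Lemma 6.** If $\beta_\infty=\infty$, then $p_*\le\exp(-(1+o(1))\sqrt v/\varepsilon)$. If $\beta_\infty<\infty$ and $\varepsilon$ is small enough, then $p_*\sim\mathcal N$.

*Proof.* If $\beta_\infty=\infty$, then $\ell\sim\varepsilon\sqrt v$ and $T=o(\ell^3)$. Markov's inequality and Lemma 2 give $p_*\le2e^{-u/\ell+T\Lambda(1/\ell)}$, which is the first claim.

Now suppose $v=O(T^{2/3})$, so that $\ell\asymp T^{1/3}$. Let $\lambda\ge0$ solve $T\Lambda'(\lambda)=u$, that is, $\lambda/2+15\lambda^2/8=v/T$. Then $\lambda\le2v/T\le1/(2\ell)$ for small $\varepsilon$, and
$$\lambda=\frac{2v}T\big(1+O(v/T)\big),\qquad T\Lambda(\lambda)-\lambda u=-\frac{v^2}T+\frac{5v^3}{T^2}+o(1).\tag{17}$$

Let $\tilde P$ be the probability measure with $\mathbb P$-density proportional to $e^{\lambda A_T}1_{\{D_T<\ell\}}$. Put $\Xi=(A_T-u)/\sqrt{T/2}$ and $x=\lambda\sqrt{T/2}=O(T^{1/6})$. By Lemma 2,
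$$p_*\sim e^{T\Lambda(\lambda)-\lambda u}\,\tilde E[e^{-x\Xi};\Xi>0].\tag{18}$$

For $|\theta|\le T^{1/5}$ take $z=\lambda+i\theta/\sqrt{T/2}$, so that $|z|=O(T^{-3/10})$. Lemma 2 and (5) give
$$|\tilde Ee^{i\theta\Xi}-e^{-\theta^2/2}|\le CT^{-1/5}.$$
By Jensen's inequality and Lemma 2, $\exp(\tilde EA_T/(2\ell))\le Ce^{T\Lambda(1/\ell)}\le Ce^{T/\ell}$. Hence $\tilde E|\Xi|\le C\sqrt T$, and the same difference is also at most $C\sqrt T|\theta|$. We use this second bound for $|\theta|\le1/T$. Esseen's smoothing inequality then gives
$$\sup_y|\tilde P(\Xi\le y)-\Phi(y)|\le C\int_{|\theta|\le T^{1/5}}\frac{|\tilde Ee^{i\theta\Xi}-e^{-\theta^2/2}|}{|\theta|}\,d\theta+CT^{-1/5}=O(T^{-1/5}\log T).$$
Integrating by parts,
$$\tilde E[e^{-x\Xi};\Xi>0]=e^{x^2/2}\bar\Phi(x)+O(T^{-1/5}\log T).$$

The main term is at least $\kappa/(1+x)\ge\kappa T^{-1/6}$, so the error is negligible. The function $e^{x^2/2}\bar\Phi(x)$ is positive, continuous, and asymptotic to $1/(x\sqrt{2\pi})$. By (17) we may therefore replace $x$ by $v\sqrt{2/T}$ in it. Now (17) and (18) give $p_*\sim\mathcal N$. ∎

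## 6. Proof of the theorem

Suppose $\beta_\infty=\infty$ and $T/\sqrt u\not\to0$. Then the right side in (a), (b) or (c) is at least $e^{-C_0\sqrt v}$, with $C_0$ independent of $\varepsilon$. By Lemma 6 we can fix $\varepsilon$ so small that $p_*$ is negligible, and we do so. Note that in (a) and (b) we have $v\sim u$ and $\beta_\infty=\infty$.

### Parts (c), (d) and (e)

If $\beta_\infty<\infty$, then $d\to\infty$ automatically, and $p_*\sim\mathcal N=e^{-v^2/T+O(\log T)}$.

In case (e), Lemmas 3 and 4(i) give $p_1+p_2=o(\mathcal N)$.

In cases (c) and (d), $s\le\sqrt{6u}$ gives $d'\ge d\to\infty$. So $2p_1+p_2\sim\mathcal J$ by Lemma 5(i). If $\beta_*<\beta_\infty<\infty$, then (15) shows that $\mathcal N=o(\mathcal J)$.

It remains to bound $p_0$. By (4),
$$p_0\le e^{-2u/T-T/3}\le e^{-F(T)}.$$
By Lemma 4 this is $o(\mathcal N)$ in case (e), and at most $e^{-F(s)}=o(\mathcal J)$ in cases (c) and (d). Now (12) gives all three parts.

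### Part (a)

Use (4) with $t=T$ and $a=u$. Write $E_*=e^{-2u/T-T/3}$, $s_0=\sqrt{6u}$ and $\alpha=u/T-T/6=(s_0^2-T^2)/(6T)$. Then
$$p_0=E_*\int_0^\infty2e^{-2\eta}\,P\big(\min_{[0,T]}Y^\eta>0\big)\,d\eta.\tag{19}$$
Here $\alpha/\sqrt T\ge|d|/3\to\infty$, and $Y_r^\eta\ge\alpha+W_r-\bar W$. Hence $p_0\sim E_*$.

Suppose first that $T/\sqrt u\to0$; this is the case already covered by [1]. On $\{\tau\le T,A_T>u\}$ the oscillation of $Q$ on $[0,T]$, and hence that of $Y$, is at least $u/T$. This has probability at most $2\exp(-(u/T-T)^2/(8T))=o(E_*)$, so $\Pi\sim E_*$.

Otherwise $\ell\asymp T\asymp\sqrt u$, and $F(t)=2u/t+t/3+O(1)$ on $[\ell,T]$. The convex function $2u/t+t/3$ has slope $-2\alpha/T$ at $t=T$. Therefore $e^{-F(t)}\le CE_*e^{-2\alpha(T-t)/T}$, and Lemma 3 gives
$$p_1\le CE_*\sqrt T/\alpha=o(E_*),\qquad p_2\le CE_*T/\alpha^2=o(E_*).$$
This proves (a).

### Part (b)

Keep the notation of part (a). Now $\alpha/\sqrt T\to-\delta/3$ and $E_*\sim e^{-2s_0/3-\delta^2/3}$. From $s^2=s_0^2-3T-6T/s$ we get $s=s_0-\frac32+o(1)$. Hence $d'\to\delta$ and $F(s)=\frac23s_0-1+o(1)$.

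Write $\Psi=\Psi_{++}+2\Psi_{+-}+\Psi_{--}$, splitting the defining integral according to the signs of $x$ and $y$. Lemma 5(ii) says precisely that
$$e^{2s_0/3}p_2\to\Psi_{--}(\delta).$$

For $p_0$ and $p_1$, realise $W_r=\sqrt T\,\hat W_{r/T}$ with one fixed Brownian motion $\hat W$ on $[0,1]$. Put $\chi(r)=-\delta/3+\hat W_r-\int_0^1\hat W$. For fixed $\eta$, uniformly in $r\in[0,1]$,
$$T^{-1/2}Y^\eta_{Tr}=\chi(r)+\sqrt T\,r(1-r)+o(1).\tag{20}$$
The pair $(Z_0,Z_1)=(\chi(0),\chi(1))$ is Gaussian with means $-\delta/3$, variances $1/3$ and covariance $-1/6$. Its density is therefore
$$e^{\delta^2/3}\,\frac{\sqrt3}\pi\,e^{-(\delta+x+y)^2-x^2-y^2}.\tag{21}$$

Since $\chi$ is continuous, (20) has the following pathwise consequences for large $T$.

* If $Z_0<0$, then $Y_0^\eta<0$.
* If $Z_0>0$, then all zeros of $Y^\eta$ lie within $O(\sqrt T)$ of $T$. Moreover $T^{-1/2}Y^\eta_{T-x\sqrt T}\to Z_1+x$ locally uniformly in $x\ge0$.

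In particular $1_{\{\min Y^\eta>0\}}\to1_{\{Z_0>0,\,Z_1>0\}}$ almost surely. By (19) and (21),
$$e^{2s_0/3}p_0\to\Psi_{++}(\delta).$$

Now fix $K>0$. If $\tau\ge T-K\sqrt T$ and $T$ is large, the first piece is automatically the longest. So
$$p_1([T-K\sqrt T,T])=\mathbb P(T-K\sqrt T\le\tau<T,\ A_T>u).$$
We evaluate this with (4). Let $\tau^\eta$ be the first zero of $Y^\eta$, and let $L^\eta_t=\sup_{r\le t}(-Y_r^\eta)_+$. The condition $A_T>u$ becomes $\eta>-T^{-1}\int_0^TL^\eta$. On $\{Z_0>0>Z_1\}$, the second consequence above gives
$$\frac{T-\tau^\eta}{\sqrt T}\to|Z_1|,\qquad\frac1T\int_0^TL^\eta\to\frac{Z_1^2}2.$$

To justify passing to the limit, note that $|h_T'|\le1$. So on the event considered, $L^\eta\le\sqrt T(K+2\|\hat W\|_\infty)$, and $L^\eta$ vanishes before $T-K\sqrt T$. The integrand in (4) is thus dominated by
$$2e^{-2\eta}\,1\{\eta\ge-K(K+2\|\hat W\|_\infty)\},$$
which is integrable with respect to $d\eta\otimes P$. Hence
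$$E_*^{-1}\,p_1([T-K\sqrt T,T])\to E\big[e^{Z_1^2};\ Z_0>0,\ -K<Z_1<0\big].$$

For the rest of $p_1$, Lemma 3 and (16) give, with constants independent of $K$,
$$\limsup\,e^{2s_0/3}p_1([\ell,T-K\sqrt T])\le C\int_{-\infty}^{\delta-K}e^{-\kappa w^2}dw.$$
Letting $K\to\infty$ and using (21), we obtain $e^{2s_0/3}p_1\to\Psi_{+-}(\delta)$. Inserting the three limits into (12) proves (b). ∎

### Proof of the corollary

Under the hypotheses of (1), part (c) applies, $\rho\to0$, and $\rho^2s=T^2/s^5\to0$. From $6v=s^2(1+6\rho)$ we get
$$\sqrt{6v}=s+3\rho s+o(1),\qquad \frac T{6v}=\rho s+o(1).$$
Hence $\frac{2s}3+\frac T{s^2}=\frac23\sqrt{6v}-\frac T{6v}+o(1)$. Also $\sqrt{6v}-s=O(T/s^2)=o(T-s)$. This proves (1), and taking $u=aT$ gives the formula for the time average.

For $T=\theta\sqrt{6u}$, the case $\theta<1$ is part (a). The case $\theta>1$ follows from (1) and $\sqrt{6v}=\sqrt{6u}-\frac32\theta+o(1)$. The case $\theta=1$ is part (b), with the elementary Gaussian integrals
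$$\Psi_{++}(0)=\frac16,\qquad\Psi_{+-}(0)=\frac{3\sqrt3}8,\qquad\Psi_{--}(0)=\frac{\sqrt3}{2\pi}.\qquad∎$$
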